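# Branching trees with a very small martingale limit: exact tails, the conditioning principle, and the oscillating left tail of Quicksort

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider branching random walks with at least two children per individual and steps bounded on one side, under a doubling condition at the extreme step. We find the exact asymptotics of the probability that the martingale limit is small, and we describe the conditioned tree in total variation. For Galton–Watson trees this proves a conjecture of Berestycki, Gantert, Mörters and Sidorova. The same method gives the exact left tail of the limiting Quicksort distribution, which solves an open problem of Fill and Hung. We prove that the exponent in this tail carries a non-constant periodic factor. Hence the formula predicted by Knessl and Szpankowski in 1999 is false.

## 1. Introduction

### 1.1 The models

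Vertices of a tree are words over the positive integers. The *mark* of a vertex is the list of the weights of its children, and marks are i.i.d. We write $A_u$ for the product of the weights on the path from the root to $u$.

**Model B (branching random walk).** The number of children $N$ has generating function $f$ and essential minimum $\mu\ge2$. Put $p=\mathbb P(N=\mu)$. The weights are independent copies of a variable $A$, independent of $N$, with
$$\mathbb EN\cdot\mathbb EA=1,\qquad \operatorname{ess\,inf}A=1/a>0 .$$
Thus $a>1$, and $(-\log A_u)$ is a branching random walk. We assume the doubling condition
$$\mathbb P(aA\le1+2y)\le C\,\mathbb P(aA\le 1+y)\qquad(y>0).\tag{D}$$
It holds, for example, if $A$ has an atom at $1/a$, or if $\mathbb P(aA\le1+y)$ is comparable to a power of $y$ near $0$.

Let $W\ge0$ be any non-constant measurable function of the weighted tree such that $W=\sum_{i\le N}A_iW_i$ almost surely, where $W_i$ is the same function of the $i$th subtree. This covers non-degenerate limits of the additive martingale and, in the boundary case, of the derivative martingale. The Galton–Watson case is $A\equiv1/a$, $a=\mathbb EN$.

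**Model Q (Quicksort).** Each vertex $u$ has two children, with weights $U_u$ and $1-U_u$, where $U_u$ is uniform on $(0,1)$. Let
$$g(s)=1+2s\log s+2(1-s)\log(1-s),\qquad Z=\lim_{n\to\infty}\sum_{|u|\le n}A_u\,g(U_u).$$
This martingale limit satisfies $Z=UZ'+(1-U)Z''+g(U)$. Its law is the limit law of the centred number of comparisons of Quicksort, divided by the number of keys [Ré, Rö]. We use two published facts:

- $Z$ has an everywhere finite moment generating function [Rö].
- $|\mathbb Ee^{i\tau Z}|=O(|\tau|^{-j})$ for every $j$, so $Z$ has a smooth density [FJ].

In this model we put $a=\mu=2$, $p=1$ and $f(s)=s^2$.

Throughout, $X$ denotes $W$ or $Z$, and
$$\varphi(t)=\mathbb Ee^{-tX},\qquad \beta=\log\mu/\log a .$$

### 1.2 Previous results

For Galton–Watson trees, Biggins and Bingham [BB] found the asymptotics of $\log\mathbb P(W\le\varepsilon)$, and Fleischmann and Wachtel [FW] found those of $\mathbb P(W\le\varepsilon)$. Berestycki, Gantert, Mörters and Sidorova [BGMS] described the conditioned tree up to its first non-minimal generation, which is
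$$\frac{\log(1/\varepsilon)}{\log(a/\mu)}-\frac{\log\log(1/\varepsilon)}{\log\mu}+O(1).\tag{1.1}$$
They conjectured that extra branching stays negligible for a further number of generations given roughly by the second term of (1.1), and that the tree then grows at its normal rate.

For branching random walks, following work of Liu [Li], Hu [Hu] proved for a more general class of reproduction laws that
$$\mathbb P(W\le\varepsilon)=\exp\big(-\varepsilon^{-\beta/(1-\beta)+o(1)}\big).$$
See also [CH]. Hu raised the problem of describing the conditioned walk.

For Quicksort, put $\omega=2\log2-1$ and $\Gamma=(\log2)/\omega$. Knessl and Szpankowski [KS] derived, non-rigorously,
$$\mathbb P(Z\le-x)\sim c_1\exp(-c_2e^{\Gamma x}).\tag{1.2}$$
The best rigorous result I know is Janson's [J]:
$$\exp\big(-e^{\Gamma x+\log\log x+O(1)}\big)\le\mathbb P(Z\le-x)\le\exp\big(-e^{\Gamma x+O(1)}\big).$$
Fill and Hung [FH1] proved corresponding bounds for the density and its derivatives. They posed the removal of the $\log\log x$ term as an open problem [FH2].

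### 1.3 New results

**Theorem 1 (exact tail for branching random walks).** In Model B we have $a>\mu$, and the limit
$$B(t)=-\lim_{n\to\infty}\mu^{-n}\log\varphi(a^nt)$$
exists for $t>0$. The function $I(\varepsilon)=\sup_{t>0}(B(t)-\varepsilon t)$ is real analytic, with $I'<0<I''$. The function $\varepsilon^{\beta/(1-\beta)}I(\varepsilon)$ is positive and multiplicatively periodic with period $a/\mu$. As $\varepsilon\downarrow0$, with $t=-I'(\varepsilon)$,
$$\mathbb P(W\le\varepsilon)\sim p^{-1/(\mu-1)}\sqrt{\frac{I''(\varepsilon)}{2\pi t^2}}\;e^{-I(\varepsilon)}\prod_{j\ge0}\Big(\mathbb E\big[(aA)^{-\mu^j\varepsilon t}\big]\Big)^{-\mu^{-j}}.$$

**Theorem 2 (exact left tail of Quicksort).** There is a positive real analytic function $I$ on $\mathbb R$, with $I(x+\omega)=2I(x)$ and $2I''>I'>0$, such that
$$\mathbb P(Z\le-x)\sim\frac2\pi\sqrt{\frac{2I''(x)}{I'(x)}-1}\;e^{-I(x)}\qquad(x\to\infty).$$
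For every $j$, the $j$th derivative of the distribution function at $-x$ is asymptotic to $I'(x)^j\,\mathbb P(Z\le-x)$.

Moreover, the $\omega$-periodic function $e^{-\Gamma x}I(x)$ is **not constant**.

So the question of Fill and Hung has a positive answer. But $e^{-\Gamma x}\log\mathbb P(Z\le-x)$ does not converge, and (1.2) fails even after taking logarithms.

To describe the conditioned trees, define $d\mathbb P_t=e^{-tX}d\mathbb P/\varphi(t)$. Under $\mathbb P_t$ the tree is again a branching process. Indeed, by the recursion for $X$, given the marks in generations before $k$, the subtrees at the vertices $u$ of generation $k$ are independent with laws $\mathbb P_{tA_u}$.

In Model B, the root has $j$ children with $\mathbb P_t$-probability $\mathbb P(N=j)(\mathbb E\varphi(tA))^j/\varphi(t)$. Their weights are independent, with law proportional to $\varphi(ts)\mathbb P(A\in ds)$.

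Put $(r,t)=(\varepsilon,-I'(\varepsilon))$ in Model B and $(r,t)=(-x,I'(x))$ in Model Q. Let $\widehat{\mathbb P}_t=\mathbb P(\,\cdot\mid X\le r)$.

**Theorem 3 (conditioning principle).** In both models, the following hold as $t\to\infty$.

1. On the whole infinite tree, $\widehat{\mathbb P}_t\le Ct^{\beta/2}\,\mathbb P_t$.
2. Let $k=k(t)$ satisfy $ta^{-k}\to\infty$. Let $S\subset\{1,\dots,\mu\}^k$ be deterministic, with $|S|/\mu^k\to q\in(0,1]$. Let $\mathcal G$ be generated by all marks outside the subtrees rooted in $S$. Then
$$\sup_{E\in\mathcal G}\big|\widehat{\mathbb P}_t(E)-\mathbb P_t(E)\big|\longrightarrow d_{\rm TV}\big(\mathcal N(0,q),\mathcal N(0,1)\big).$$

For $q=1$ the limit is zero. Thus the first $k$ generations, together with any $o(\mu^k)$ of the complete infinite subtrees below them, are asymptotically those of the branching process $\mathbb P_t$. The case $q<1$ shows that $o(\mu^k)$ is sharp.

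**Corollary 4 (the conjecture of [BGMS]).** Consider a Galton–Watson tree with generation sizes $|T_k|$. Assume that $N\ge2$ is non-constant and $\mathbb EN\log N<\infty$, and let $W=\lim|T_k|/a^k$. Put $e(s)=-\varphi'(s)/\varphi(s)$ and
$$\kappa=\log_at=\frac{\log(1/\varepsilon)}{\log(a/\mu)}+O(1).$$
Conditionally on $W\le\varepsilon$, in probability as $\varepsilon\downarrow0$,
$$\sup_{k\ge0}\left|\frac{|T_k|\,e(ta^{-k})}{\varepsilon a^k}-1\right|\to0 .$$
For $k=k(\varepsilon)$, we have $|T_k|/\mu^k\to1$ if and only if $\kappa-k\to\infty$. We have $|T_k|/(\varepsilon a^k)\to1$ if and only if $k-\kappa\to\infty$.

We do not treat walks with $\operatorname{ess\,inf}A=0$, such as Gaussian ones, whose tails are of a different order [CH].

**Method.** The proofs in [FW] and [BGMS] iterate the single map $f$ in its Böttcher coordinate. With random weights there is no such map. Our main tool, Proposition 5, replaces that coordinate. Its key step shows that the limiting free energy has no corner, which allows an induction in a complex strip to start.

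The passage from a local limit theorem to a conditioning principle follows the idea of Diaconis and Freedman [DF]. Exponentially tilted Galton–Watson trees also appear in [AD]. Our two arguments by a first point of failure are modelled on [J].

The letters $c,C$ denote positive constants that may change from line to line.

## 2. A Böttcher theorem with random shifts

### 2.1 One equation for both models

In Model B, put $\sigma=-1$ and $\Psi(z)=\varphi(a^z)$, and let $m$ be the law of $\log_a(aA)\ge0$. The function $\Psi$ is holomorphic for $|\operatorname{Im}z|<\pi/(2\log a)$.

In Model Q, put $h(t)=t^{-2t}\varphi(t)$, with $h(0)=1$. The recursion for $Z$ becomes
$$te^th(t)=\int_0^th(s)h(t-s)\,ds.\tag{2.1}$$
Choose $C_0$ such that $h(t)<2e^{C_0t}$ on $[0,1]$. This inequality holds for all $t$: at a first point of equality $t>1$, (2.1) would give $h(t)\le4e^{-t}e^{C_0t}<2e^{C_0t}$. Hence
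$$F(z)=\int_0^\infty h(t)e^{zt}\,dt$$
converges for $\operatorname{Re}z<-C_0$ and tends to $0$ as $\operatorname{Re}z\to-\infty$. By (2.1) and Tonelli's theorem, convergence at $x$ implies convergence at $x+1$. So $F$ is entire, and
$$F'(z+1)=F(z)^2.\tag{2.2}$$
This is a continuum form of the classical generating-function equation for Quicksort; compare [KS]. Put $\sigma=1$ and $\Psi=F^2$, and let $m$ be Lebesgue measure on $[0,\infty)$.

In both models,
$$\Psi(z+1)=f(\widetilde\Psi(z)),\qquad\widetilde\Psi(z)=\int\Psi(z-\sigma y)\,m(dy).\tag{2.3}$$
Put $\ell=\sigma\log\Psi$ and $G=\sigma\Psi'/\Psi$. Then $G>0$ on $\mathbb R$. Along segments free of zeros of $\Psi$,
$$\frac{\Psi(z-\sigma y)}{\Psi(z)}=\exp\Big(-\int_0^yG(z-\sigma s)\,ds\Big).\tag{2.4}$$

For $w>0$, let
$$L(w)=\int e^{-wy}m(dy)=\int_0^\infty e^{-s}m[0,s/w]\,ds.$$
In both models $m[0,2y]\le Cm[0,y]$. Hence, for fixed $c>0$ and $j\ge0$, and for $w\ge2$,
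$$L(cw)\asymp L(w),\qquad\int(wy)^je^{-cwy}m(dy)=O(L(w)),\qquad|\log L(w)|=O(\log w).\tag{2.5}$$
Define
$$\Pi(w)=p^{-1/(\mu-1)}\prod_{j\ge0}L(\mu^jw)^{-\mu^{-j}}.$$
By (2.5), $wL'(w)/L(w)$ is bounded for $w\ge 2$. So $\Pi(w')\sim\Pi(w)$ whenever $w'\sim w\to\infty$. In Model Q, $\Pi(w)=4w^2$.

**Proposition 5.** The limit $b(x)=\lim_n\mu^{-n}\ell(x+n)$ exists for all real $x$. It satisfies $b(x+1)=\mu b(x)$ and $b,b'>0$, and it extends holomorphically to a horizontal strip around $\mathbb R$. In such a strip, for large $\operatorname{Re}z$,
$$\Psi(z)\ne0,\qquad G(z)=b'(z)+O(1).\tag{2.6}$$
As $x\to\infty$ on the real axis,
$$\Psi(x)\sim e^{\sigma b(x)}\,\Pi(b'(x)).\tag{2.7}$$

### 2.2 Proof of Proposition 5

Throughout the proof, $x$ is real and $\lambda=\mu^x$.

**Step 1: $G(x)\asymp\lambda$ for $x\ge0$.**

*Model B.* The function $-\log\varphi$ is increasing, strictly concave, and zero at $0$. Therefore, for $y>0$,
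$$G(x)\le(\log a)\,\ell(x),\qquad\ell(x+y)<a^y\ell(x),\qquad G(x+y)\le a^yG(x).\tag{2.8}$$
By (2.3), $\Psi(x+1)\le\Psi(x)^\mu$, so $\ell(x+1)\ge\mu\ell(x)$. It follows that $a>\mu$, that $\ell(x)\ge c\lambda$, and that $G(x)\ge(\ell(x+1)-\ell(x))/a\ge c\lambda$.

For the upper bound, restrict the integral in (2.3) to $y\le1/\ell(x)$ and use $f(s)\ge ps^\mu$. Doubling gives $m[0,y]\ge cy^C$ for $y\le1$. So, for large $x$,
$$\ell(x+1)\le\mu\ell(x)+C\log\ell(x).$$
The relative errors $\log\ell(x)/\ell(x)=O(x\mu^{-x})$ are summable along unit steps. Hence $\ell(x)\le C\lambda$, and $G(x)\le C\lambda$.

*Model Q.* Here $G=2F'/F$ is increasing. It tends to infinity because $h>0$ everywhere. By (2.2),
$$\ell(x+1)=2\ell(x)-2\log\big(G(x+1)/2\big).$$
Differentiating gives $G(x+1)\le2G(x)$, so $G(x)\le C\lambda$. Consequently $\ell(x+1)\ge2\ell(x)-C_1x$ for $x\ge1$.

Thus $\ell(x)-C_1(x+1)$ at least doubles at each unit step. It eventually exceeds $1$, since $G\to\infty$. So $\ell(x)\ge c\lambda$ for large $x$, and
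$$G(x)\ge\ell(x)-\ell(x-1)\ge\ell(x-1)-C_1x\ge c\lambda.$$

**Step 2: estimates on the real axis.**

Write $\widetilde\Psi=\Psi_0+\Psi_1$, where $\Psi_0$ is the part of the integral over $[0,\frac12]$. There is $r_0>0$ such that, for large $x$,
$$|\Psi_1(z)|\le e^{-c\lambda}\Psi(x)\qquad(z\in\mathbb C,\ |z-x|\le r_0).\tag{2.9}$$
In Model B, choose $r_0$ so that $\operatorname{Re}a^z\ge a^{x-1/4}$. Then $|\Psi_1(z)|\le\Psi(x+\frac14)$. In Model Q, take $r_0=\frac14$. Then
$$|\Psi_1(z)|\le F(x+\tfrac34)=2\Psi(x-\tfrac14)/G(x+\tfrac34).$$
In both cases Step 1 gives (2.9).

By (2.4), (2.5) and (2.9), $\widetilde\Psi(x)/\Psi(x)\asymp L(\lambda)$. Also $f(\widetilde\Psi(x))=p\widetilde\Psi(x)^\mu(1+O(e^{-c\lambda}))$. Take logarithms in (2.3) and telescope. This shows that $b$ exists and that, as $x\to\infty$,
$$\log\Psi(x)-\sigma b(x)=-\frac{\log p}{\mu-1}-\sum_{j\ge0}\mu^{-j}\log\frac{\widetilde\Psi(x+j)}{\Psi(x+j)}+o(1).\tag{2.10}$$
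Clearly $b(x+1)=\mu b(x)$. By (2.10) and (2.5),
$$|(\ell-b)(x)-(\ell-b)(x')|\le C\qquad(x\ge1,\ |x-x'|\le1).\tag{2.11}$$

We also have
$$G(x+1)\le\mu G(x)+C\qquad(x\ge0).\tag{2.12}$$
For Model Q this was shown in Step 1. For Model B, differentiate (2.3), using Cauchy's estimate for $\Psi_1'$:
$$G(x+1)=\mu\int_{[0,1/2]}G(x+y)\frac{\Psi(x+y)}{\widetilde\Psi(x)}\,m(dy)+O(e^{-c\lambda}).$$
By (2.8), $G(x+y)\le G(x)+C\lambda y$ in this integral. Now (2.5) gives (2.12).

**Step 3: the limit has no corner.**

Use the variable $s=-a^x$ in Model B and $s=x$ in Model Q. Put
$$K_n(s)=\log\Psi(x+n),\qquad K(s)=\sigma b(x).$$
Then $e^{K_n(s)}=\int e^{sw}\nu_n(dw)$ for a positive measure $\nu_n$ on $[0,\infty)$. So $K_n$ is convex, and so is $K=\lim\mu^{-n}K_n$.

By (2.12), $\mu^{-n}(G(x+n)+C)$ is eventually non-increasing in $n$. Hence $\lim\mu^{-n}K_n'$ exists and is upper semicontinuous. It is also non-decreasing in $s$, so it is right-continuous. It lies between the one-sided derivatives $K'_-$ and $K'_+$, and therefore equals $K'_+$.

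Fix $s$. Let $V_n\ge0$ be the variable $w/\mu^n$ under the probability measure $e^{sw-K_n(s)}\nu_n(dw)$. We have just shown that $\mathbb EV_n\to K'_+(s)$. By (2.11), for every $\zeta>0$,
$$\limsup_n\mathbb Ee^{\zeta V_n}\le Ce^{\zeta K'_+(s)},\qquad\liminf_n\mathbb Ee^{-\zeta V_n}\ge ce^{-\zeta K'_-(s)},$$
with constants independent of $\zeta$.

The first bound, with $\zeta$ arbitrarily large, gives $\mathbb E(V_n-K'_+(s))^+\to0$. Together with the convergence of the means, this gives $V_n\to K'_+(s)$ in $L^1$. The second bound then reads $e^{-\zeta K'_+(s)}\ge ce^{-\zeta K'_-(s)}$ for all $\zeta>0$. Hence $K'_-(s)=K'_+(s)$.

So $K$ is continuously differentiable, and by convexity $\mu^{-n}K_n'\to K'$ locally uniformly. Therefore $\mathbb Ee^{\zeta V_n}\to e^{\zeta K'(s)}$ for real $\zeta$, locally uniformly in $s$. By Vitali's theorem this also holds locally uniformly in complex $\zeta$. In the original variable,
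$$\frac{\Psi(x+\zeta/\lambda)}{\Psi(x)}=\exp\big(\sigma\zeta G(x)/\lambda+o(1)\big)\qquad(x\to\infty),$$
uniformly for complex $|\zeta|\le2$. Cauchy's estimates give, uniformly for $|z-x|\le1/\lambda$,
$$\Psi(z)\neq0,\qquad G(z)=G(x)+o(\lambda),\qquad G'(z)=o(\lambda^2).\tag{2.13}$$

**Step 4: propagation along a strip of fixed width.**

We choose a small $\theta\le\frac12$, then a small $\delta\le\theta$, then a large $x_0$. The implied constants in this step do not depend on these choices. Put
$$\eta=\mu^{-x_0},\qquad\delta_x=\delta\,(2/3)^{x-x_0}.$$
We claim that for $x=\operatorname{Re}z\ge x_0-2$ and $|\operatorname{Im}z|\le\eta$,
$$\Psi(z)\ne0,\qquad\Big|\frac{G(z)}{G(x)}-1\Big|\le\theta,\qquad|G'(z)|\le\delta_x\lambda^2.\tag{2.14}$$
For $x\le x_0$ this follows from (2.13), even with $\delta$ in place of $\theta$.

Suppose that (2.14) holds for $x\le x_1$, where $x_1\ge x_0$. Take $z$ in the strip with $x_0-1\le x\le x_1-\frac12$. We prove (2.14) at $z+1$. This extends its range to $x_1+\frac12$.

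For $0\le y\le\frac12$, put $E(y)=\Psi(z-\sigma y)/\Psi(z)$. By (2.4) and the induction hypothesis,
$$|E(y)|\le e^{-c\lambda y},\qquad|E(y)-e^{-yG(x)}|\le C(\theta\lambda y+\delta_x\lambda^2y^2)e^{-c\lambda y}.$$
By (2.5), the integrals of $E$ and of $|E|$ against $m$ over $[0,\frac12]$ both equal $L(G(x))(1+O(\theta))$. Let $\nu$ be the complex measure $E\,dm/\int E\,dm$ on $[0,\frac12]$. Then
$$\int d\nu=1,\qquad\int d|\nu|=1+O(\theta),\qquad\int(\lambda y)^j\,d|\nu|=O(1)\quad(j=1,2).$$

Integrating $G$ vertically gives $|\Psi(z)|\ge e^{-C\eta\lambda}\Psi(x)$. Since $\eta$ is small, (2.9) and Cauchy's estimates show that $\Psi_1$ and its first two derivatives at $z$ are $O(e^{-c\lambda}|\Psi_0(z)|)$. In Model B we also have $|\widetilde\Psi(z)|\le e^{-c\lambda}$, and $f(s)/(ps^\mu)$ is holomorphic near $0$ with value $1$ there.

Consequently $\Psi(z+1)\ne0$. Its first two logarithmic derivatives differ from those of $\Psi_0(z)^\mu$ by $O(e^{-c\lambda})$. Put $H(y)=G(z-\sigma y)-G(z)$. Differentiating $\Psi_0$ under the integral gives
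$$G(z+1)=\mu G(z)+\mu\int H\,d\nu+O(e^{-c\lambda}),\tag{2.15}$$
$$G'(z+1)=\mu\int G'(z-\sigma y)\,\nu(dy)+\sigma\mu\Big[\int H^2d\nu-\Big(\int H\,d\nu\Big)^2\Big]+O(e^{-c\lambda}).$$

Here $H(y)=O(\delta_x\lambda^2y)$ and $|G'(z-\sigma y)|\le\delta_x\lambda^2(1+Cy)$. Also $\delta_x\lambda\ge1$ when $x_0$ is large. Hence
$$|G'(z+1)|\le\mu(1+O(\theta))\,\delta_x\lambda^2\le\delta_{x+1}(\mu\lambda)^2.$$
The last inequality holds for small $\theta$ because $2\mu/3>1$.

Similarly, (2.15) gives
$$G(z+1)=\mu G(z)\big(1+O(\delta_x)\big).\tag{2.16}$$
Apply (2.16) at $z$ and at $x$, and iterate back to the initial rectangle. The sum of the $\delta_x$ along unit steps is $O(\delta)$, so $G(z+1)/G(x+1)=1+O(\delta)$. For $\delta$ small compared with $\theta$, this completes the induction.

**Step 5: conclusion.**

Fix the parameters of Step 4. By (2.16), $\mu^{-n}G(z+n)$ converges locally uniformly in the strip. The limit is holomorphic and equals $b'$ on $\mathbb R$. Step 1 gives $b'>0$, and then $(\mu-1)b(x)=b(x+1)-b(x)>0$.

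Since $G=O(\lambda)$ in the strip, Cauchy's estimate gives $G'=O(\lambda)$ for $|\operatorname{Im}z|\le\eta/2$. There $H(y)=O(\lambda y)$, so (2.15) improves to $G(z+1)=\mu G(z)+O(1)$. Telescoping gives (2.6).

For real $z=x$ we now have
$$E(y)=e^{-yb'(x)}+O\big((y+\lambda y^2)e^{-c\lambda y}\big).$$
So $\widetilde\Psi(x)/\Psi(x)=L(b'(x))(1+O(1/\lambda))$. Substituting into (2.10) gives (2.7). ∎

## 3. Three estimates for the tilted trees

From now on $\lambda=t^\beta$, and
$$\rho(t)=\rho(t,\xi)=|\mathbb E_te^{i\xi tX}|\qquad(\xi\in\mathbb R).$$

**Proposition 6.** Both models have the following properties.

**(P1)** $\varphi(t)\sim M(t)e^{\Lambda(t)}$ as $t\to\infty$. Here $M(t')\sim M(t)$ whenever $t'\sim t\to\infty$. The function $\Lambda$ is real analytic on $(0,\infty)$, and $v(t)=t^2\Lambda''(t)$ satisfies $v(at)=\mu v(t)$.

**(P2)** For $t\ge1$ and every $j$,
$$\rho(t,\xi)\le\min\big\{e^{-c\lambda\min(\xi^2,1)},\ C_j|\xi|^{-j}\big\}.$$

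**(P3)** For $t\ge1$ and $i\le\mu$, we have $\mathbb P_t(|\log(aA_i)|>t^{-c})\le Ct^{-c}$.

The proof uses two observations.

*Compact families of tilts.* Take an absolutely continuous measure, and let a tilt parameter range over a compact subset of the interior of the domain of its Laplace transform. Then the characteristic functions of the tilted laws are at most $e^{-c\min(y^2,1)}$ in modulus at $y$. This follows from Taylor's formula for small $y$, the Riemann–Lebesgue lemma for large $y$, and compactness.

*Following one line of descent.* The branching property gives
$$\rho(t)\le\mathbb E_t\prod_{i\le\mu}\rho(tA_i).\tag{3.1}$$
Follow the first child in Model B and the heavier child in Model Q. Along this line, $\rho(tA_u)$ is a bounded $\mathbb P_t$-submartingale. Moreover $tA_u\to0$ almost surely under $\mathbb P$, and hence under $\mathbb P_t$.

At each step $tA_u$ decreases by at most a factor $a$, so it visits $[1,a]$ if $t\ge1$. Optional stopping gives
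$$\sup_{t\ge1}\rho(t)=\sup_{1\le t\le a}\rho(t)=:\rho_*.\tag{3.2}$$

### 3.1 Proof for Model B

Proposition 5 gives (P1), with $B(t)=b(\log_at)$ and
$$\Lambda=-B,\qquad M(t)=\Pi\big(tB'(t)\log a\big).\tag{3.3}$$

Under $\mathbb P_t$ with $t=a^{x+1}$, the variable $\log_a(aA_i)$ has law $\Psi(x+y)m(dy)/\widetilde\Psi(x)$. By (2.4), (2.5) and (2.9), the mean of $\min(y,1)$ under this law is $O(\mu^{-x})$. Markov's inequality gives (P3).

For (P2), first let $\chi(\tau)=|\varphi(i\tau)|$. Then $\chi(\tau)\le(\mathbb E\chi(\tau A))^\mu$. Since $W$ is non-constant, $\chi\le\chi_*<1$ on some interval $[\tau_0,a\tau_0]$. The argument for (3.2), applied under $\mathbb P$, gives $\chi\le\chi_*$ on $[\tau_0,\infty)$. By induction, $\chi\le\chi_*^{\mu^n}$ on $[a^n\tau_0,\infty)$.

So $W$ has a density on $\mathbb R$ with bounded derivatives of all orders, vanishing on $(-\infty,0]$. Integration by parts gives $\rho_*\le C_j|\xi|^{-j}$. The observation on tilts gives $\rho_*\le e^{-c\min(\xi^2,1)}$. Finally, (3.1) and (3.2) give $\rho(t)\le\rho_*^{\mu^n}$ for $t\ge a^n$. This proves (P2). ∎

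### 3.2 Proof for Model Q

**A bound on vertical lines.** Fix $x_1<-C_0$. Put $\delta(y)=c\min(y^2,1)$ and
$$\gamma(y)=\sup_{x_1-1\le x\le x_1}\frac{|F(x+iy)|}{F(x-\delta(y))}.$$
For small $c$, the observation on tilts gives $\gamma\le1$. Also $\gamma\in L^2(\mathbb R)$, by Plancherel's theorem and the inequality
$$\sup_{x_1-1\le x\le x_1}|F(x+iy)|^2\le\int_{x_1-1}^{x_1}\big(2|F|^2+|F'|^2\big)(x+iy)\,dx.$$

Both $F(\cdot+iy)$ and $F(\cdot-\delta(y))$ solve (2.2). Integrate (2.2) over successive unit intervals and use $\gamma^2\le\gamma$. This gives $|F(x+iy)|\le\gamma(y)F(x-\delta(y))$ for all $x\ge x_1$. Since $G(x)\asymp2^x$, for large $x$ we obtain
$$|\Psi(x+iy)|\le\gamma(y)^2\exp\big(-c2^x\min(y^2,1)\big)\Psi(x).\tag{3.4}$$

**Proof of (P1).** By (2.6), for small $|y|$,
$$\frac{\Psi(x+iy)}{\Psi(x)}=\exp\Big(iyb'(x)-\tfrac12y^2b''(x)+O(|y|+2^x|y|^3)\Big).\tag{3.5}$$
Comparing (3.4) and (3.5) at $y=2^{-x/2}$ gives $b''(x)\ge c2^x$ for large $x$. By scaling this holds for all $x$.

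So $J(t)=\sup_x(tx-b(x))$ is real analytic on $(0,\infty)$, and
$$J(2t)=2J(t)+2t,\qquad J''(t)\asymp1/t,\qquad J(0+)=0.$$
By (2.1), $\Psi(z)=\int_0^\infty te^th(t)e^{zt}dt$. Apply Fourier inversion on the vertical line through the point $x$ with $b'(x)=t$. By (3.4) and (3.5),
$$te^th(t)\sim\frac{\Psi(x)e^{-xt}}{\sqrt{2\pi b''(x)}}.$$
Now (2.7) gives (P1), with
$$\Lambda(t)=2t\log t-t-J(t),\qquad M(t)=4t\sqrt{J''(t)/2\pi}.\tag{3.6}$$
Note that $\Lambda(2t)=2\Lambda(t)+2\omega t$.

**Proof of (P3).** We now know that $h(t)\asymp\sqrt{1+t}\,e^{-t-J(t)}$ on $(0,\infty)$. For $t\ge1$, the $\mathbb P_t$-density of $U$ at $s$ is therefore
$$\frac{h(st)h((1-s)t)}{e^th(t)}\le C\sqrt t\,e^{-[J(st)+J((1-s)t)-2J(t/2)]}\le C\sqrt t\,e^{-ct(s-1/2)^2}.$$
This gives (P3).

**Proof of (P2).** Apply the three lines theorem to $\varphi(z)e^{(z-i\tau)^2}$ on $0\le\operatorname{Re}z\le4$. The decay of $\varphi$ on the imaginary axis gives $|\varphi(t+i\tau)|\le C_j|\tau|^{-j}$ for $1\le t\le2$ and every $j$. With (3.2), this is the second bound in (P2).

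For the first bound, use (P3) to choose $t_0\ge2$ such that
$$\mathbb P_t\big(t\min(U,1-U)<1\big)\le\tfrac1{10}\qquad(t\ge t_0).$$
Let $\xi\ne0$ and $\vartheta=c\min(\xi^2,1)$. By the observation on tilts, we can fix $c\le1$ so that $\rho(t)<e^{-\vartheta(t+1)}$ on $[1,t_0]$.

Suppose that $t>t_0$ is the first point of equality. If both $tU$ and $t(1-U)$ are at least $1$, the product in (3.1) is at most $e^{-\vartheta(t+2)}$. Otherwise the larger of the two exceeds $t-1$, and the product is at most $e^{-\vartheta t}$. Hence
$$\rho(t)\le e^{-\vartheta(t+1)}\big(\tfrac9{10}e^{-\vartheta}+\tfrac1{10}e^{\vartheta}\big)<e^{-\vartheta(t+1)},$$
a contradiction. ∎

## 4. Exact tails and the conditioning principle

### 4.1 A local limit theorem

Put $r=-\Lambda'(t)$ and $\Delta=t(X-r)$. By scaling, $v(t)=O(\lambda)$ and $t^3\Lambda'''(t)=O(\lambda)$. So (P1) gives, for real $\zeta$,
$$\log\mathbb E_te^{\zeta\Delta/\sqrt\lambda}=\frac{\zeta^2v(t)}{2\lambda}+o(1).$$
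By Vitali's theorem, applied along subsequences on which $v(t)/\lambda$ converges, this holds locally uniformly in complex $\zeta$.

Taking $\zeta=i$ and using (P2) gives $v(t)\asymp\lambda$. By scaling, $\Lambda''>0$ everywhere. Cauchy's estimates give
$$\mathbb E_t\Delta=o(\sqrt\lambda),\qquad\operatorname{Var}_t(tX)\sim v(t).\tag{4.1}$$
They also give, for each fixed $C$ and uniformly for $|\xi|\le C/\sqrt\lambda$,
$$\log\mathbb E_te^{i\xi t(X-\mathbb E_tX)}=-\tfrac12\xi^2v(t)(1+o(1)).\tag{4.2}$$

Let $d_t$ be the $\mathbb P_t$-density of $\Delta$, and apply Fourier inversion. For domination, use the first bound in (P2) when $|\xi|\le1$, and the geometric mean of the two bounds when $|\xi|>1$. With $v=v(t)$, we obtain
$$\sup_y\Big|\sqrt{2\pi v}\,d_t(y)-e^{-y^2/2v}\Big|\to0,\qquad\|d_t^{(j)}\|_\infty=O(\lambda^{-(j+1)/2}).\tag{4.3}$$

### 4.2 The tail formulas

Let $\Phi$ be the distribution function of $X$. By the definition of $\mathbb P_t$,
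$$\Phi'(r+y/t)=\varphi(t)e^{tr}\,t\,e^yd_t(y).$$
Integrate over $y\le0$, or differentiate at $y=0$, and use (4.3). This gives
$$\Phi(r)\sim\frac{M(t)\,e^{\Lambda(t)-t\Lambda'(t)}}{\sqrt{2\pi v(t)}},\qquad\Phi^{(j)}(r)\sim t^j\Phi(r).\tag{4.4}$$

**Proof of Theorem 1.** We have $B(at)=\mu B(t)$, $B'>0$, $B''<0$ and $a>\mu$. So $B'$ is a decreasing analytic bijection of $(0,\infty)$. For $\varepsilon=B'(t)=r$,
$$I(\varepsilon)=B(t)-\varepsilon t>0,\qquad I'(\varepsilon)=-t,\qquad v(t)=t^2/I''(\varepsilon).$$
Also $I(\varepsilon\mu/a)=\mu I(\varepsilon)$, which is the stated periodicity. Finally, $L(w\log a)=\mathbb E(aA)^{-w}$. Substituting (3.3) into (4.4) proves the theorem. ∎

**Proof of Theorem 2, except non-constancy.** Since $\Lambda'(2t)=\Lambda'(t)+\omega$, the map $\Lambda'$ is an increasing analytic bijection from $(0,\infty)$ onto $\mathbb R$. Put
$$I(x)=\sup_{t>0}\big(tx-\Lambda(t)\big).$$
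For $x=\Lambda'(t)$ we have $I'(x)=t>0$ and $I''(x)=1/\Lambda''(t)$. The scaling of $\Lambda$ gives $I(x+\omega)=2I(x)$. Since $I$ is increasing, it is positive.

By (3.6), $J''=2/t-\Lambda''$. Hence
$$\frac{M(t)}{\sqrt{2\pi v(t)}}=\frac2\pi\sqrt{\frac{J''(t)}{\Lambda''(t)}}=\frac2\pi\sqrt{\frac{2I''(x)}{I'(x)}-1},$$
and the quantity under the root is positive. Now apply (4.4). ∎

### 4.3 Proof of Theorem 3

By (4.3),
$$\frac{d\widehat{\mathbb P}_t}{d\mathbb P_t}=(1+o(1))\sqrt{2\pi v}\;e^{\Delta}\mathbf 1_{\{\Delta\le0\}},\tag{4.5}$$
with a deterministic $o(1)$. This proves part 1. In the rest of the proof, all probabilities refer to $\mathbb P_t$.

**Most weights are nearly deterministic.** Put $s=ta^{-k}$ and $t_u=tA_u$. Fix $u\in\{1,\dots,\mu\}^k$ and apply (P3) successively along the path to $u$. As long as no exceptional event has occurred, the parameter in generation $j$ is at least $ta^{-j}/2$. So the logarithmic errors and the exceptional probabilities each sum to
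$$O\Big(\sum_{j<k}(ta^{-j})^{-c}\Big)=O(s^{-c}).$$
Call $u$ *good* if $|\log(t_u/s)|\le Cs^{-c}$, and *bad* otherwise. Each $u$ is good with probability $1-o(1)$, uniformly in $u$.

Condition on the marks before generation $k$. The variables $t_uX_u$ are then independent. By (4.1), each good vertex contributes variance $(1+o(1))v(s)=(1+o(1))\mu^{-k}v$.

The expected sum of all the conditional variances is at most $\operatorname{Var}_t(tX)\sim v$. The good vertices already account for $(1-o(1))v$. So the bad vertices contribute $o(v)$ in expectation.

**A conditional local limit theorem.** Put $R=\mathbb E_t[\Delta\mid\mathcal G]$. Given $\mathcal G$, the variable $\Delta-R$ is the sum over $u\in S$ of the centred independent variables $t_uX_u$.

The number of good vertices in $S$, divided by $\mu^k$, tends to $q$ in probability. Use (4.2) for the good vertices and the variance bound for the bad ones. It follows that the conditional characteristic function of $(\Delta-R)/\sqrt v$ tends to $e^{-q\zeta^2/2}$ in probability, locally uniformly in $\zeta$. Since $\Delta/\sqrt v$ is asymptotically standard normal, this also gives
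$$R/\sqrt v\Rightarrow\mathcal N(0,1-q).$$

With probability tending to one, $S$ has at least $q\mu^k/2$ good vertices. On this event, multiplying their bounds (P2) shows that the conditional characteristic function of $\Delta-R$ also satisfies (P2). By Fourier inversion, the conditional density of $\Delta$ at $y$ is
$$(2\pi qv)^{-1/2}\big(e^{-(y-R)^2/(2qv)}+o(1)\big),$$
where the error tends to zero in probability, uniformly in $y$.

**Conclusion.** Let $D_t$ be the density of $\widehat{\mathbb P}_t$ with respect to $\mathbb P_t$ on $\mathcal G$. Taking conditional expectations in (4.5) gives
$$D_t=q^{-1/2}e^{-R^2/(2qv)}+o(1)\ \Rightarrow\ D=q^{-1/2}e^{-(1-q)\Xi^2/(2q)},$$
where $\Xi$ is standard normal. The variables $D_t$ are non-negative and $\mathbb E_tD_t=1=\mathbb ED$, so they are uniformly integrable. Therefore $\frac12\mathbb E_t|D_t-1|\to\frac12\mathbb E|D-1|$.

Finally, $D$ is the density of $\mathcal N(0,q)$ with respect to $\mathcal N(0,1)$, evaluated at $\Xi$. This proves part 2. ∎

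### 4.4 Proof of Corollary 4

Since $\varepsilon t=tB'(t)\asymp t^\beta$, the formula for $\kappa$ holds. By (4.1), $e(t)=\mathbb E_tW\sim\varepsilon$. The sequence
$$\mathbb E_t[W\mid\text{first $k$ generations}]=|T_k|\,a^{-k}e(ta^{-k})$$
is a $\mathbb P_t$-martingale. Put $z_k=\mathbb E_t|T_k|=a^ke(t)/e(ta^{-k})$. For fixed $\delta>0$, Doob's inequality gives
$$\mathbb P_t\Big(\sup_k\big||T_k|/z_k-1\big|>\delta\Big)\le\frac{\operatorname{Var}_tW}{\delta^2e(t)^2}=O(1/\lambda).$$
By part 1 of Theorem 3, the same event has $\widehat{\mathbb P}_t$-probability $O(\lambda^{-1/2})$. This proves the uniform convergence.

The function $e$ is strictly decreasing with $e(0+)=1$. So $z_k\sim\varepsilon a^k$ if and only if $k-\kappa\to\infty$.

The offspring laws under $\mathbb P_t$ also give
$$\frac{z_k}{\mu^k}=\prod_{i=1}^{k}\frac{s_if'(s_i)}{\mu f(s_i)},\qquad s_i=\varphi(a^{\kappa-i}).$$
Each factor exceeds $1$, increases with $s_i$, and is $1+O(s_i)$. If $\kappa-k\to\infty$, the bound $s_i\le\exp(-c\mu^{\kappa-i})$ shows that the product tends to $1$. If $\kappa-k$ is bounded above along a subsequence, then $s_k$ is bounded below along it, and the product stays away from $1$. ∎

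## 5. The Quicksort tail oscillates

It remains to prove the last assertion of Theorem 2. We show that without oscillation, $F$ would be periodic in the imaginary direction, which is impossible.

Suppose that $e^{-\Gamma x}I(x)$ is constant. Then $\Lambda'(t)=\Gamma^{-1}\log t+\text{const}$. Since $\Gamma^{-1}=2-1/\log2$, (3.6) gives $J'(t)=\log_2t+\text{const}$. So $b'(x)$ is a multiple of $2^x$. As $b(x+1)=2b(x)$, we get $b(z)=2c_*2^z$ for some $c_*>0$.

Put $w=c_*2^z$. Define $Y$ on a sector around the positive axis by
$$F(z)=4(\log2)\,w\,e^{w}\,Y(w).\tag{5.1}$$
By (2.7), $Y(w)\to1$ as $w\to+\infty$. By (2.6), $\frac{d}{dz}\log Y(c_*2^z)$ is bounded in a half-strip. So we can fix a small $\theta\in(0,\pi/2)$ such that, for all large $R$, we have $|Y-1|\le\frac14$ on
$$\Omega_1=R+\{w\ne0:|\arg w|<\theta\}.$$

Substituting (5.1) into (2.2) gives
$$Y(w)^2=\Big(1+\frac1{2w}\Big)Y(2w)+Y'(2w).$$
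Thus $Y$ is a fixed point of the map
$$(\mathcal TY)(w)=\Big[\Big(1+\frac1{2w}\Big)Y(2w)+Y'(2w)\Big]^{1/2},$$
where the root is the principal one.

Let $\Omega$ be either $\Omega_1$ or the larger domain $\Omega_2=\{|w|>R\}$. Let $\mathcal B(\Omega)$ be the set of holomorphic functions $Y$ on $\Omega$ with $\sup|Y-1|\le\frac14$. It is complete in the supremum norm.

For $w\in\Omega$, the disc of radius $R\sin\theta$ about $2w$ lies in $\Omega$. By Cauchy's estimate, the linear expression in square brackets equals $Y(2w)+O(\|Y\|_\infty/R)$. For large $R$ and $Y\in\mathcal B(\Omega)$, it therefore lies within $\frac13$ of $1$. On that disc the square root has Lipschitz constant less than $\frac23$. Hence, for large $R$, the map $\mathcal T$ is a contraction of $\mathcal B(\Omega)$ into itself, for both choices of $\Omega$.

The fixed point in $\mathcal B(\Omega_2)$ restricts to a fixed point in $\mathcal B(\Omega_1)$. By uniqueness, this restriction is the function $Y$ of (5.1). So $Y$ extends to a single-valued holomorphic function on $\{|w|>R\}$.

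By the identity theorem, (5.1) then holds on a whole half-plane $\operatorname{Re}z>x_2$. Its right side has period $2\pi i/\log2$ in $z$. Therefore, for $x>x_2$ and every integer $n$,
$$\int_0^\infty h(t)e^{xt}e^{2\pi int/\log2}\,dt=F(x)>0.$$
This contradicts the Riemann–Lebesgue lemma. The proof of Theorem 2 is complete. ∎
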